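\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Symmetry of stable capillary hypersurfaces]{A short proof of the symmetry of stable capillary hypersurfaces in a slab or a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ainouz and Souam. A stable immersed capillary hypersurface of $\R^{n+1}$ is
\begin{enumerate}
\item a surface of revolution, if $n=2$, it lies in a slab and it has genus zero;
\item a circular cylinder or a rotational graph, if it meets the walls of a slab orthogonally and each boundary component is embedded;
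\item a spherical cap, if it lies in a half-space.
\end{enumerate}
Both statements about slabs are drawn from one lemma on the signs of Jacobi fields, the first by means of a circle through three boundary points. The third statement follows from the symmetry of the index form.
\end{abstract}

\keywords{Capillary hypersurface, constant mean curvature, stability, Jacobi field}
\subjclass[2020]{53A10, 49Q10, 53C42}

\maketitle

\section{Introduction}

Let $\B\subset\R^{n+1}$, $n\ge2$, be a closed slab or a closed half-space. A compact immersed hypersurface $\Sigma$ in $\B$, with boundary on $\partial\B$, is called capillary if its mean curvature and its angle of contact $\theta$ with $\partial\B$ are constant. Such hypersurfaces describe weightless drops resting on a plate or held between two plates \cite{Finn}. They are the critical points, at fixed enclosed volume, of the energy
\[
\text{area of }\Sigma\;-\;\cos\theta\cdot(\text{wetted area}).
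\]
Those for which the second variation at fixed volume is nonnegative are called stable.

Embedded capillary hypersurfaces in $\B$ are rotational, by Alexandrov's reflection method \cite{Alexandrov,Wente80}. Immersed ones need not be \cite{Wente95}. Ainouz and Souam \cite{AS} showed that stability restores the symmetry in three situations. Souam later carried their arguments for slabs to other ambient spaces \cite{SouamSlab}, and removed their extra hypotheses in the half-space \cite{SouamPlanar}. We prove all three statements, the last in Souam's stronger form. Namely, a stable capillary hypersurface is
\begin{enumerate}
\item rotational, if $\B$ is a slab in $\R^3$ and the genus is zero (Theorem~\ref{thm:genus});
\item a circular cylinder or a rotational graph, if $\B$ is a slab, $\theta=\pi/2$ and each boundary component is embedded (Theorem~\ref{thm:free});
\item a spherical cap, if $\B$ is a half-space (Theorem~\ref{thm:half}).
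\end{enumerate}

Here is what we borrow and what we remove.

For (1), the proofs in \cite{AS,SouamSlab} study the Jacobi field of the rotations about the centre of the circle circumscribed to a boundary curve. They find three zeros on the curve, and turn them into three nodal domains by means of Cheng's description of nodal sets \cite{Cheng} and Hopf's boundary lemma. We keep the Jacobi field but take the circle through \emph{any} three non-collinear points of the curve. Along the curve the field is a derivative, so it has mean zero on three arcs. This produces changes of sign directly, and the zero set never has to be examined. The choice is reminiscent of Banchoff's spherical two-piece property \cite{Banchoff}. Nodal arguments with rotation fields go back to \cite{RV,RS}.

For (2), we keep the outline of \cite{AS}, itself inspired by \cite{RV}: the vertical component of the normal has a sign, a covering argument gives embeddedness, and reflection gives symmetry. The first step is now an immediate consequence of the lemma already used for (1). In the second, the monotonicity of one function replaces Hopf's lemma and the curvature computation at the boundary.

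For (3), the test function is the one used in \cite{Marinov,AS,SouamPlanar}; see also \cite{CK}. The proof in \cite{AS} needs a second test function, the covering argument and reflection. The proof in \cite{SouamPlanar} needs an auxiliary function, a flux identity and the Minkowski formula of $\partial\Sigma$. We evaluate no boundary integral. The two summands of the test function satisfy the boundary condition separately, as Guo and Xia \cite{GX} record in the anisotropic setting, and so the computation of Barbosa and do Carmo \cite{BdC} for closed hypersurfaces goes through. We claim no new idea in this part.

No lemma of \cite{AS} is assumed. Apart from textbook facts, we quote the second variation formula, unique continuation and, for (2) only, the reflection theorem for embedded hypersurfaces.

\section{Preliminaries}

\subsection{Stability and the index form}

We take $\B=\{0\le x_{n+1}\le1\}$ or $\B=\{x_{n+1}\ge0\}$. Put $e=e_{n+1}$, and call a vector horizontal if it is orthogonal to $e$. Throughout, $\Sigma$ is a compact connected orientable $n$-manifold with nonempty boundary, and $\psi:\Sigma\to\B$ is a capillary immersion with $\psi^{-1}(\partial\B)=\partial\Sigma$. We take $\psi$ smooth up to the boundary; by elliptic regularity this is no stronger than the $C^2$ hypothesis of \cite{AS}.

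Let $N$ be either unit normal and $D$ the Euclidean derivative. Let $A=-DN$ be the shape operator, $\sigma$ the second fundamental form and $nH=\operatorname{tr}A$. A superscript $T$ denotes the component tangent to $\Sigma$. If $\nu$ is the outer conormal of $\partial\Sigma$ and $\bar N=\pm e$ is the outer normal of $\B$, the contact angle $\theta\in(0,\pi)$ is given by
\begin{equation}\label{eq:angle}
\bar N=\cos\theta\,N+\sin\theta\,\nu\qquad\text{on }\partial\Sigma .
\end{equation}
Until the end of Section~\ref{sec:genus}, $\theta$ may take different constant values on different components of $\partial\Sigma$.

With $q=\cot\theta\,\sigma(\nu,\nu)$, the index form is
\[
\I(f,g)=\int_\Sigma\big(\ip{\nabla f}{\nabla g}-|\sigma|^2fg\big)-\int_{\partial\Sigma}q\,fg,\qquad f,g\in H^1(\Sigma).
\]
Along a volume-preserving variation with normal speed $f$, the second derivative of the energy is $\I(f,f)$ \cite{RS}. Every smooth $f$ of mean zero is such a speed. Indeed, let $Z$ be the sum of $N$ and a tangent field equal to $-\cot\theta\,\nu$ on $\partial\Sigma$, so that $Z$ is horizontal there. The implicit function theorem gives $s(t)$, with $s(0)=s'(0)=0$, for which $\psi+(tf+s(t))Z$ preserves the volume. By density, stability therefore means that
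\begin{equation}\label{eq:stable}
\I(f,f)\ge0\qquad\text{for all }f\in H^1(\Sigma)\text{ with }\int_\Sigma f=0 .
\end{equation}

Write $Lf=\Delta f+|\sigma|^2f$ on $\Sigma$ and $Rf=\partial f/\partial\nu-qf$ on $\partial\Sigma$. For $f$ smooth and $g\in H^1(\Sigma)$, Green's formula reads
\begin{equation}\label{eq:green}
\I(f,g)=-\int_\Sigma g\,Lf+\int_{\partial\Sigma}g\,Rf .
\end{equation}

\subsection{Formulae for normal components}

Set $u=\ip{\psi}{N}$ and $v=\ip{e}{N}$.

\begin{lemma}\label{lem:formulae}
\textup{(i)} We have $Lv=0$, $Lu=-nH$, and $L\ip{M\psi}{N}=0$ for every skew-symmetric matrix $M$.

\textup{(ii)} If a vector field $Y:\Sigma\to\R^{n+1}$ is horizontal along $\partial\Sigma$, then on $\partial\Sigma$
\[
\ip{Y}{\nu}=-\cot\theta\,\ip{Y}{N},\qquad R\ip{Y}{N}=\ip{D_\nu Y}{N}.
\]
\end{lemma}

\begin{proof}
(i) Recall that $\Delta\psi=nHN$ and, as $H$ is constant, $\Delta N=-|\sigma|^2N$. The second identity gives $Lv=0$. For any constant matrix $M$ and an orthonormal tangent frame $(\epsilon_i)$, the two together give
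\[
L\ip{M\psi}{N}=nH\ip{MN}{N}-2\sum_i\ip{M\epsilon_i}{A\epsilon_i}.
\]
This equals $-nH$ if $M$ is the identity, and $0$ if $M$ is skew-symmetric.

(ii) The first identity is the product of \eqref{eq:angle} with $Y$. Since $v$ is locally constant on $\partial\Sigma$, its gradient $-Ae^T=\mp\sin\theta\,A\nu$ is parallel to $\nu$. Thus $A\nu=\sigma(\nu,\nu)\nu$, and
\[
\frac{\partial}{\partial\nu}\ip{Y}{N}=\ip{D_\nu Y}{N}-\sigma(\nu,\nu)\ip{Y}{\nu}=\ip{D_\nu Y}{N}+q\ip{Y}{N}.\qedhere
\]
\end{proof}

\subsection{Jacobi fields that change sign}

By Aronszajn's theorem \cite{Aronszajn}, a solution of $\Delta f+cf=0$ on a connected Riemannian manifold, with $c$ smooth, is zero as soon as it vanishes on a nonempty open set. We also use the following standard consequence.

\medskip
\noindent\textbf{(UC)} \emph{If $f\in C^\infty(\Sigma)$, $Lf=0$, and $f=Rf=0$ on a nonempty open subset of $\partial\Sigma$, then $f\equiv0$.}
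\medskip

\noindent To see this, enlarge $\Sigma$ slightly across that subset, extend the metric and $|\sigma|^2$ smoothly, and extend $f$ by zero. As $f=\partial f/\partial\nu=0$ on the subset, the extension is a weak solution, hence a smooth one, and Aronszajn's theorem applies.

The next lemma is Courant's nodal domain argument, arranged to cover the conditions $Rf=0$ and $f|_{\partial\Sigma}=0$ at once. It is our only use of stability in a slab.

\begin{lemma}\label{lem:sign}
Let $\psi$ be stable, and let $f\in C^\infty(\Sigma)$ satisfy $Lf=0$ on $\Sigma$ and $f\,Rf=0$ on $\partial\Sigma$. If $f$ takes both signs, then the sets $\{f>0\}$ and $\{f<0\}$ are connected, and $Rf=0$.
\end{lemma}

\begin{proof}
Take a component $U$ of $\{f>0\}$ and a component $V$ of $\{f<0\}$. Let $f_U$ and $f_V$ be the Lipschitz functions equal to $f$ on $U$ and on $V$, respectively, and to zero elsewhere. By \eqref{eq:green},
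\[
\I(f_U,f_U)=\I(f,f_U)=\int_{\partial\Sigma}f_U\,Rf=0 .
\]
Likewise $\I(f_V,f_V)=0$, and $\I(f_U,f_V)=0$ because $U\cap V=\emptyset$.

Choose $\alpha>0$ so that $g=f_U+\alpha f_V$ has mean zero. Then $g$ realizes equality in \eqref{eq:stable}, so $\I(g,\cdot)$ vanishes on all functions of mean zero. It also vanishes on $f_U$, whose mean is not zero. Hence $\I(g,\cdot)=0$. In particular $g$ is a weak, hence smooth, solution of $Lg=0$ in the interior. It agrees with $f$ on $U$, so $g=f$ by Aronszajn's theorem. Therefore $\{f>0\}=U$ and $\{f<0\}=V$. Finally $\I(f,\cdot)=0$, which by \eqref{eq:green} gives $Rf=0$.
\end{proof}

\section{Surfaces of genus zero in a slab of $\R^3$}\label{sec:genus}

When $\theta=\pi/2$, the work of Ros \cite{Ros} shows that a stable surface joining the two walls is a circular cylinder. For other angles the following result is Theorem~3.1 of \cite{AS}. As there, the two walls may be met at different angles.

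\begin{theorem}\label{thm:genus}
Let $\psi$ be a stable capillary immersion of a surface $\Sigma$ of genus zero into a slab of $\R^3$. Then $\psi(\Sigma)$ is invariant under the rotations about a line perpendicular to the walls.
\end{theorem}

\begin{proof}
Let $\gamma$ be a component of $\partial\Sigma$. A closed immersed curve does not lie in a line, so we can pick three points of $\gamma$ whose images are not collinear. Translate horizontally so that the circle through these images has its centre on the $x_3$-axis, and put
\[
f=\ip{e\times\psi}{N}.
\]
By Lemma~\ref{lem:formulae}, $Lf=0$ and $Rf=\ip{e\times\nu}{N}$. The latter is zero, since $e$, $\nu$ and $N$ are coplanar by \eqref{eq:angle}. Along $\gamma$, with arc length $s$, the same relation gives
\[
f=\ip{\psi}{N\times e}=\pm\sin\theta\,\Big\langle\psi,\frac{d\psi}{ds}\Big\rangle=\pm\frac{\sin\theta}{2}\,\frac{d}{ds}|\psi|^2 .
\]
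Now $|\psi|^2$ has the same value at our three points. Hence $f$ has integral zero on each of the three arcs into which they cut $\gamma$.

Suppose that $f\not\equiv0$. By (UC), $f$ does not vanish identically on any of the arcs, so it takes both signs on each. Going once around $\gamma$ we thus meet at least three changes of sign, and therefore at least four. So there are points $p_1,p_2,p_3,p_4$, in cyclic order on $\gamma$, at which $f$ has the signs $+,-,+,-$. By Lemma~\ref{lem:sign}, there is a path from $p_1$ to $p_3$ in $\{f>0\}$ and a path from $p_2$ to $p_4$ in $\{f<0\}$. But $\Sigma$ has genus zero, so filling in its other boundary components yields a disc bounded by $\gamma$. In a disc two such paths must meet, which is absurd.

Hence $f\equiv0$. The field $e\times\psi$ is then tangent to $\Sigma$ and, being horizontal, also to $\partial\Sigma$. Its flow is complete, and $\psi$ carries it to the rotations about the $x_3$-axis.
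\end{proof}

\section{Hypersurfaces with free boundary in a slab of $\R^{n+1}$}

The stability of rotational hypersurfaces orthogonal to the walls is studied in \cite{Athanassenas,Vogel} for $n=2$, and in \cite{PR} in all dimensions. The next statement is Theorem~4.1 of \cite{AS}.

\begin{theorem}\label{thm:free}
Let $\psi$ be a stable capillary immersion into a slab of $\R^{n+1}$, $n\ge2$, with $\theta=\pi/2$. Assume that $\psi$ embeds each component of $\partial\Sigma$. Then $\psi(\Sigma)$ is invariant under the rotations about a vertical line, and it is either a circular cylinder or a graph over a domain in a wall.
\end{theorem}

As in \cite{AS}, the last step will be the classical \emph{reflection theorem: an embedded capillary hypersurface in a slab, with $\theta=\pi/2$, is invariant under the rotations about a vertical line.} See \cite[Theorem~1.1]{Wente80} if one wall is met, and \cite[Theorem~1]{Merkle} if both are. For this angle Alexandrov's original argument \cite{Alexandrov} suffices. Reflection in the walls gives a closed connected embedded hypersurface of constant mean curvature in $\R^n\times(\R/2\mathbb Z)$, bounding a compact region. Moving hyperplanes give a hyperplane of symmetry normal to each horizontal direction, and all of these contain the vertical line through the horizontal centre of mass.

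\begin{proof}[Proof of Theorem~\ref{thm:free}]
We have $Lv=0$, and $v=0$ on $\partial\Sigma$. If $v$ took both signs, Lemma~\ref{lem:sign} would give $Rv=0$, and (UC) would give $v\equiv0$. So, changing $N$ to $-N$ if necessary, $v\ge0$. Since $\Delta v=-|\sigma|^2v\le0$, either $v\equiv0$ or $v>0$ in the interior.

If $v\equiv0$, then $e$ is tangent to $\Sigma$, and its flow identifies $\Sigma$ with $\Gamma\times[0,1]$, where $\Gamma$ is the part of $\partial\Sigma$ at height $0$. Then $\Gamma$ is connected, hence embedded, and $\psi$ is an embedding onto the cylinder over it.

If $v>0$ in the interior, the horizontal projection $F:\Sigma\to\R^n$ of $\psi$ is a local diffeomorphism there. We show that $F$ is injective. Let $\Gamma$ be a component of $\partial\Sigma$, say at height $0$, and identify it with its image in $\R^n$. A collar of $\Gamma$ in $\Sigma$ is a normal graph over the vertical cylinder on $\Gamma$:
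\[
(y,t)\longmapsto\big(y+h(y,t)N(y),\,t\big),\qquad (y,t)\in\Gamma\times[0,\varepsilon),\qquad h(y,0)=0 .
\]
In tubular coordinates around $\Gamma\subset\R^n$, the map $F$ is $(y,t)\mapsto(y,h(y,t))$. So $\partial h/\partial t$ has no zero, and thus has a fixed sign, on the connected set $\Gamma\times(0,\varepsilon)$. It follows that $F$ maps the collar homeomorphically onto a one-sided neighbourhood of $\Gamma$.

By the Jordan--Brouwer theorem, $\R^n\setminus\Gamma$ has two components. Glue to $\Sigma$, along $\Gamma$, the closure of the one on the side opposite to the collar, and extend $F$ to it by the inclusion. Doing this for every $\Gamma$ gives a proper local homeomorphism from a connected manifold without boundary to $\R^n$. This map is a covering, hence a homeomorphism. So $F$ is injective, and $\psi$ is an embedding onto a graph.

In both cases the reflection theorem completes the proof.
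\end{proof}

\section{Hypersurfaces in a half-space of $\R^{n+1}$}

The following theorem is due to Souam \cite{SouamPlanar}. It contains Theorem~5.1 of \cite{AS}, which assumes either that $\theta=\pi/2$, or that $\theta<\pi/2$ (for the normal with $H\ge0$) and the boundary components are embedded. Other special cases are in \cite{Marinov,CK}.

\begin{theorem}\label{thm:half}
Let $\psi$ be a stable capillary immersion into a half-space of $\R^{n+1}$, $n\ge2$, with constant contact angle $\theta\in(0,\pi)$. Then $\psi(\Sigma)$ is a spherical cap. In particular it is a hemisphere if $\theta=\pi/2$.
\end{theorem}

\begin{proof}
Here $\bar N=-e$, so $v=-\cos\theta$ on $\partial\Sigma$. Hence the two fields $\psi$ and $Y=N+\cos\theta\,e$ are horizontal along $\partial\Sigma$. Their derivatives $\nu$ and $-A\nu$ in the direction $\nu$ are tangent to $\Sigma$. Their normal components are $u$ and
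\[
w=1+\cos\theta\,v>0 .
\]
Lemma~\ref{lem:formulae} therefore gives
\[
Ru=Rw=0,\qquad Lu=-nH,\qquad Lw=|\sigma|^2 .
\]

The function $\phi=w+Hu$ has mean zero. To check this, consider the tangent field $X=w\,\psi^T-u\,Y^T$, a variant of the field in \cite[Section~2.2]{AS}. By Lemma~\ref{lem:formulae}(ii), $\ip{X}{\nu}=-\cot\theta\,(wu-uw)=0$ on $\partial\Sigma$. Since $\nabla w=-AY^T$ and $\nabla u=-A\psi^T$, the two gradient terms in $\dv X$ cancel, leaving
\[
\dv X=w\dv\psi^T-u\dv Y^T=w\,(n+nHu)-u\,nH\cos\theta\,v=n\phi .
\]
So $\int_\Sigma\phi=0$. As $w>0$, this also shows that $H\ne0$.

By stability, the symmetry of $\I$ and \eqref{eq:green},
\begin{align*}
0\le\I(\phi,\phi)=\I(\phi,w)+H\,\I(u,\phi)
&=-\int_\Sigma w\,L\phi+nH^2\int_\Sigma\phi\\
&=-\int_\Sigma w\,\big(|\sigma|^2-nH^2\big).
\end{align*}
Now $|\sigma|^2\ge nH^2$, with equality only at umbilics. So $\psi$ is totally umbilical and takes its values in a round sphere. It maps the interior of $\Sigma$ by a proper local diffeomorphism into, hence onto, the open cap of this sphere above the wall.
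\end{proof}

\begin{remark}
It is noted in \cite{AS} that the arguments for slabs do not depend on $\psi(\Sigma)$ staying between the walls. The same holds here to the same extent. Theorem~\ref{thm:genus} and the cylinder-or-graph alternative of Theorem~\ref{thm:free} use only that the boundary lies on the walls and satisfies \eqref{eq:angle}. The inclusion in the slab enters only through the reflection theorem, which \cite{AS} invokes at the same point.
\end{remark}

\end{document}
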